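\documentclass[11pt]{article}
\usepackage[sc,noBBpl]{mathpazo}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[sc,small,compact]{titlesec}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\eps{\varepsilon}
\newcommand\rmd{\mathrm{d}}
\newcommand\rmi{\mathrm{i}}
\newcommand\rme{\mathrm{e}}
\DeclareMathOperator*{\res}{res}

\begin{document}

\begin{center}
\Large\textsc{Integrability of homogeneous potentials of degree two without non-resonance conditions. An application of the analysis of poles}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Duval and Maciejewski proved that an integrable homogeneous potential of degree two is a harmonic oscillator, provided that it has a Darboux point, that the Hessian at this point is diagonalisable, and that the frequencies are non-resonant. We remove all three assumptions for real rational potentials with any number of degrees of freedom, and for complex rational potentials in the plane, when the first integrals are meromorphic on the phase space. In fact we show that, in these two classes, every integrable homogeneous potential of positive degree is a polynomial (see Theorem~\ref{thm:main}). The statement is false for complex potentials with three or more degrees of freedom, and for algebraic potentials in the plane. For potentials and integrals given only near a straight line solution, we show that it suffices for each transverse frequency to be irrational (see Theorem~\ref{thm:local}).
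\end{abstract}

\noindent\textbf{key words}: Hamiltonian systems; integrability; homogeneous potentials; resonances.

\section{Introduction}

We study the Liouville integrability of the complex Hamiltonian systems
\begin{equation}\label{eq:H}
H=\tfrac12\,p\cdot p+V(q),\qquad q,p\in\C^n,\quad n\ge2,
\end{equation}
where $a\cdot b=\sum a_ib_i$ and $V$ is homogeneous of degree $k$. The usual approach starts from a proper Darboux point, that is, a vector $d\neq0$ with $V'(d)=\gamma d$ and $\gamma\neq0$. Such a point gives a straight line solution, and the differential Galois groups of the variational equations along it restrict the spectrum of $V''(d)$, see \cite{MR,MRS}.

For $k=2$ the first variational equations give no restriction. Here one can normalise $\gamma=1$ by rescaling $V$. The phase curve is then
\[
\Gamma=\{(d\sin t,\,d\cos t)\mid t\in\C\setminus\pi\Z\},
\]
and the eigenvalues of $V''(d)$ can be written $\omega_1^2,\dots,\omega_n^2$ with $\omega_n=1$. Using variational equations of all orders, Duval and Maciejewski obtained the following result \cite[Theorem 1.2]{DM}.

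\begin{theorem}[Duval--Maciejewski]\label{thm:DM}
Let $k=2$. Suppose that $V$ has a proper Darboux point $d$, that $V''(d)$ is diagonalisable, and that $\omega_1,\dots,\omega_n$ are linearly independent over $\Z$. If the system is integrable with first integrals meromorphic near $\Gamma$, then $V$ is a quadratic form.
\end{theorem}

In the resonant case the same paper gives necessary conditions of order two. The finiteness theorem of Studzi\'nski and Przybylska for planar rational potentials \cite{SP} excludes $k=\pm2$. So does Combot's theorem on multiple Darboux points \cite{Co}, from which he deduced the classification of real analytic planar potentials of negative degree. Combot, Maciejewski and Przybylska \cite{CMP} classified the integrable monomials in $q_1\pm\rmi q_2$.

It is natural to ask whether the conclusion of Theorem~\ref{thm:DM} holds with no assumption on Darboux points. We answer this question for potentials meromorphic on $\C^n$. Being homogeneous, these are rational. We call such a potential \emph{meromorphically integrable} if \eqref{eq:H} has $n$ functionally independent commuting first integrals which are meromorphic on $\C^{2n}$, or merely in a neighbourhood of the origin. An irreducible polynomial $D$, and the hypersurface $D=0$, are called \emph{isotropic} if $D$ divides $\nabla D\cdot\nabla D$. Our main result concerns all positive degrees.

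\begin{theorem}\label{thm:main}
Let $V\in\C(q)$ be homogeneous of degree $k\ge1$ and meromorphically integrable. Then:
\begin{enumerate}
\item every irreducible factor of the denominator of $V$ is isotropic;
\item if $V$ has real coefficients, then $V$ is a polynomial;
\item if $n=2$, then $V$ is a polynomial.
\end{enumerate}
\end{theorem}

For $k=2$ this is a complete classification.

\begin{theorem}\label{thm:osc}
Let $V$ be a rational homogeneous potential of degree two, either real with $n$ arbitrary, or complex with $n=2$. Then $V$ is meromorphically integrable if and only if it is a quadratic form.
\end{theorem}

The hypotheses on $V$ cannot be dropped. For all $n\ge3$ and $k\ge1$ the complex potential
\begin{equation}\label{eq:ex1}
V=\frac{q_3^{2k+2}}{(q_1+\rmi q_2)^{k+2}}
\end{equation}
is integrable with rational first integrals. In the plane, the real algebraic potential of degree two
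\begin{equation}\label{eq:ex2}
V=\frac{(r+q_2)^3+4(r-q_2)^3}{2r},\qquad r=\sqrt{q_1^2+q_2^2},
\end{equation}
is integrable. It belongs to the classical family which separates in parabolic coordinates, see \cite{Hi}.

In Theorem~\ref{thm:DM} the potential and the integrals need only be defined near $\Gamma$. In that local setting we prove the following result, which contains Theorem~\ref{thm:DM}.

\begin{theorem}\label{thm:local}
Let $V$ be holomorphic and homogeneous of degree two in a $\C^\star$-invariant neighbourhood of a vector $d\neq0$ with $V'(d)=d$. Suppose that the system is integrable with first integrals meromorphic in a connected neighbourhood of $\Gamma$. Then $V$ is a quadratic form in each of the following cases:
\begin{enumerate}
\item none of $\omega_1,\dots,\omega_{n-1}$ is rational;
\item $n=2$, $d\cdot d\ne0$, and $\omega_1^2\notin\{1/4\}\cup\{4j^2\mid j=1,2,\dots\}$.
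\end{enumerate}
\end{theorem}

Point 1 allows Jordan blocks and arbitrary resonances among $\omega_1,\dots,\omega_{n-1}$. In point 2 the values $1/4$ and $4$ are true exceptions, since both occur for \eqref{eq:ex2}. We do not know whether $16,36,\dots$ are true exceptions in the local setting.

Several of our tools are known. The passage to leading terms of first integrals is due to Ziglin \cite{Zi}. Weighted dominant terms of rational potentials are used in \cite{CMP}, whose classification we need for one case of point 3 of Theorem~\ref{thm:main}. The idea that residues along complex lines obstruct integrability at high energy goes back to Kozlov \cite{Ko}. The Appendix uses Puiseux series of invariant curves, in the spirit of Demina \cite{De}. Section~\ref{sec:local} starts, as \cite{DM} does, from the first non-quadratic Taylor term of $V$.

The plan is the following. Section~\ref{sec:gen} shows that integrability passes to limits, and that the residues of an integrable potential along a line commute. Section~\ref{sec:noniso} excludes non-isotropic poles. Section~\ref{sec:iso} treats isotropic poles and proves Theorems~\ref{thm:main} and~\ref{thm:osc}. Section~\ref{sec:local} proves Theorem~\ref{thm:local}, and Section~\ref{sec:ex} verifies the two examples.

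\section{General properties of limits of integrable systems}\label{sec:gen}

We use the bracket $\{f,g\}=\partial_qf\cdot\partial_pg-\partial_pf\cdot\partial_qg$. We shall often need the following fact. If $g_1,\dots,g_n$ are independent commuting functions of $2n$ canonical variables, their Hamiltonian fields span a Lagrangian subspace at a generic point. Hence a function which commutes with all the $g_i$ depends functionally on them, and two such functions commute.

\subsection{Leading terms of first integrals}

Let $K$ be the field of rational functions of the canonical variables, and let $\eps$ be a parameter. Differentials and brackets are taken with $\eps$ fixed. The next statement is a form of Ziglin's lemma.

\begin{lemma}\label{lem:zig}
Let $f_1,\dots,f_s\in K((\eps))$ satisfy $\rmd f_1\wedge\dots\wedge\rmd f_s\neq0$. Then $\C[\eps^{\pm1}][f_1,\dots,f_s]$ contains elements $g_i=g_i^\circ+O(\eps)$, $1\le i\le s$, such that $g_1^\circ,\dots,g_s^\circ\in K$ are independent.
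\end{lemma}

\begin{proof}
Multiplying by powers of $\eps$, we may assume that each $f_i$ has order zero, with constant term $f_i^\circ$. Let $\mu\ge0$ be the order of the exterior product. If $\mu=0$ we are done. Otherwise choose a non-zero polynomial $P$ of least degree with $P(f^\circ)=0$, and an index $i$ with $\partial_iP\ne0$. Then $\partial_iP(f^\circ)\neq0$, and $P(f)$ has finite order $\nu\ge1$. Replacing $f_i$ by $\eps^{-\nu}P(f)$ multiplies the exterior product by $\eps^{-\nu}\partial_iP(f)$, so it lowers $\mu$. We conclude by induction.
\end{proof}

We apply the lemma as follows. Suppose that a substitution depending on $\eps$ multiplies the symplectic form by a power of $\eps$, and turns $H$ into $c(\eps)+\eps^aH_\eps$ with $H_\eps\in K[[\eps]]$. Suppose that it turns $n$ independent commuting integrals of $H$ into elements of $K((\eps))$. Then the $g_i$ commute with each other and with $H_\eps$. Therefore \emph{the limit $H_0$ is integrable, with the rational first integrals $g_i^\circ$}.

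For $k\ge1$, the substitution $(q,p)\mapsto(\eps^2q,\eps^kp)$ turns $H$ into $\eps^{2k}H$, and turns any meromorphic germ at the origin into an element of $K((\eps))$. So a meromorphically integrable potential is integrable with rational first integrals. In Sections~\ref{sec:gen}--\ref{sec:iso} we fix $k\geq1$ and consider only rational integrals.

\subsection{Residues along straight lines}

Near a generic point $(q,p)$, the poles $t_i$ of $t\mapsto V(q+tp)$ depend holomorphically on $(q,p)$. So do the residues
\[
\rho_i(q,p)=\res_{t=t_i}V(q+tp).
\]

\begin{proposition}\label{pro:res}
If $V$ is integrable, then $\{\rho_i,\rho_j\}=0$ for all $i,j$.
\end{proposition}

\begin{proof}
Put $T=\frac12p\cdot p$. The substitution $p\mapsto p/\eps$ gives $H_\eps=T+\eps^2V$. Let $g=g^\circ+\eps g^{(1)}+\eps^2g^{(2)}+\cdots$ be one of the $n$ integrals given by Lemma~\ref{lem:zig}. Then
\[
\{g^\circ,T\}=0,\qquad \{g^{(2)},T\}+\{g^\circ,V\}=0.
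\]
The free flow $(q,p)\mapsto(q+tp,p)$ is canonical and preserves $g^\circ$. Hence
\[
\frac{\rmd}{\rmd t}\,g^{(2)}(q+tp,p)=-\{g^\circ,V(q+tp)\}.
\]
The left hand side is the derivative of a rational function of $t$, so it has no residues. Thus each $\rho_i$ commutes with the $n$ independent commuting functions $g^\circ$, and the claim follows.
\end{proof}

\section{Non-isotropic poles}\label{sec:noniso}

\begin{proposition}\label{pro:noniso}
If the denominator of $V$ has a non-isotropic irreducible factor, then $V$ is not integrable.
\end{proposition}

\begin{proof}
Let $D$ be this factor and $l\ge1$ its multiplicity. It is homogeneous. It does not divide $q\cdot q$, whose factors are isotropic. So we can choose a point $e$ with $D(e)=0$ and $e\cdot e=1$, at which $\nabla D\cdot\nabla D$, the numerator of $V$ and the other factors of the denominator do not vanish. By Euler's identity $e\cdot\nabla D(e)=0$. Take complex orthonormal coordinates $(y,x,w)\in\C\times\C\times\C^{n-2}$ whose first two axes are directed along $e$ and $\nabla D(e)$. Then
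\[
V(y,\eps^2x,\eps^2w)=\eps^{-2l}\left(c\,y^{k+l}x^{-l}+O(\eps^2)\right),\qquad c\ne0 .
\]
The substitution
\[
(y,x,w;\,p_y,p_x,p_w)\mapsto\left(y,\eps^2x,\eps^2w;\ \eps^{-2-l}+\eps^{2-l}p_y,\ \eps^{-l}p_x,\ \eps^{-l}p_w\right)
\]
multiplies the symplectic form by $\eps^{2-l}$. It turns $H$ into $\frac12\eps^{-4-2l}+\eps^{-2l}(H_0+O(\eps^2))$, where
\[
H_0=p_y+\tfrac12p_x^2+\tfrac12p_w\cdot p_w+c\,y^{k+l}x^{-l}.
\]
It remains to show that $H_0$ is not integrable.

The functions $H_0$, $p_w$ and $w-yp_w$ are first integrals of $H_0$. Together with $y,x,p_x$ they form a birational coordinate system. On each of their common levels the motion is given by $\dot y=1$ and
\[
\ddot x=lc\,y^{k+l}x^{-l-1}.
\]
By Lemma~\ref{lem:EF} of the Appendix, this equation has no non-constant rational first integral. Hence every rational first integral of $H_0$ is a function of $H_0$, $p_w$ and $w-yp_w$. These consist of $n-2$ canonical pairs and one function which commutes with them. So there are at most $n-1$ independent commuting integrals.
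\end{proof}

\section{Isotropic poles, and proof of Theorem~\ref{thm:main}}\label{sec:iso}

For real potentials we argue by induction on the dimension. The degree of homogeneity changes in the course of the induction, so we work in the following class. The integer $k\ge1$ remains fixed.

\begin{definition}
A rational function $W$ on $\C^r$, homogeneous of degree $m\in\Z$, is \emph{admissible} if:
\begin{enumerate}
\item all irreducible factors of its denominator are isotropic;
\item the residues of $t\mapsto t^{k-m}W(x+tp)$ at its non-zero poles commute as functions of the canonical variables $(x,p)$.
\end{enumerate}
\end{definition}

By Propositions~\ref{pro:res} and~\ref{pro:noniso}, an integrable potential of degree $k$ is admissible, with $r=n$ and $m=k$.

\subsection{Reduction procedure at a real singular point}

If $D(a)=0$, the \emph{initial form} of $D$ at $a$ is the polynomial $D_0\ne0$ defined by $D(a+\eps v)=\eps^s(D_0(v)+O(\eps))$.

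\begin{lemma}\label{lem:cone}
If $D$ is isotropic, then so is every irreducible factor of $D_0$.
\end{lemma}

\begin{proof}
Choose orthonormal coordinates in which $D_0$ contains the monomial $v_1^s$. Let $G$ be an irreducible factor of $D_0$, and let $v_1=\psi_0$ be a root of $G$ in the algebraic closure $L$ of $\C(v_2,\dots,v_r)$. By the Newton--Puiseux theorem, $\psi_0$ is the constant term of a root $\psi\in L[[\eps^{1/N}]]$ of $v_1\mapsto D(a+\eps v)$. This root is simple because $D$ is irreducible. By implicit differentiation, the isotropy of $D$ gives
\[
1+\sum_{i\ge2}(\partial_i\psi)^2=0.
\]
Setting $\eps=0$ we get the same identity for $\psi_0$. It says that $G$ is isotropic.
\end{proof}

\begin{lemma}\label{lem:real}
A homogeneous isotropic polynomial $D$ which does not divide $x\cdot x$ vanishes at a real unit vector.
\end{lemma}

\begin{proof}
The set $\{D=0,\ x\cdot x=1\}$ is closed and non-empty. Let $a$ be a point of it with the least Hermitian norm $|a|$. Suppose that $a$ is not real, so that $|a|>1$.

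Let $v$ be a zero of the initial form $D_0$ of $D$ at $a$. By Hurwitz's theorem, $D$ has zeros $a+\eps v+o(\eps)$ as $\eps\to0^+$. Rescaled to lie on $x\cdot x=1$, they become
\[
a+\eps\left(v-(a\cdot v)a\right)+o(\eps).
\]
The minimality of $|a|$ gives $\operatorname{Re}(\nu\cdot v)\ge0$, where $\nu=\bar a-|a|^2a$. Since $v$ can be multiplied by any complex number, $\nu\cdot v=0$. But $\nu\cdot\nu=1-|a|^4\neq0$. So $\{D_0=0\}$ is a non-isotropic hyperplane, which contradicts Lemma~\ref{lem:cone}.
\end{proof}

\begin{lemma}\label{lem:desc}
Let $W$ be real and admissible on $\C^r$, $r\ge2$, and let its denominator vanish at a real unit vector $e$. Then there is a real admissible function on $\C^{r-1}$ which is not a polynomial.
\end{lemma}

\begin{proof}
Write $W=P/D$ in lowest terms, and identify $e^\perp$ with $\C^{r-1}$ by a real orthonormal basis. For $\xi\in e^\perp$ we expand
\[
W(e+\eps\xi)=\sum_{j\ge j_0}\eps^jW_j(\xi).
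\]
Each $W_j$ is real, rational and homogeneous of degree $j$. Its denominator divides a power of the initial form $D_0$ of $D$ at $e$. By homogeneity, $D_0$ depends only on $\xi$. So, by Lemma~\ref{lem:cone}, each $W_j$ satisfies condition 1 of the definition.

If all the $W_j$ were polynomials, then $D(e+\xi)$ would divide $P(e+\xi)$ in $\C[[\xi]]$, hence also in the local ring $\C[\xi]_{(\xi)}$. This is impossible, since these polynomials are coprime and $D(e)=0$. Let $\mu$ be the least index for which $W_\mu$ is not a polynomial. We show that $W_\mu$ satisfies condition 2.

Fix generic $\xi,\eta\in e^\perp$ and put $\zeta=\xi+t\eta$. Let $\gamma_1,\gamma_2$ be small circles around two non-zero poles of $t\mapsto W_\mu(\zeta)$. We take them so that they do not enclose $0$, and so that $D_0(\zeta)\ne0$ on them. Put
\[
\sigma_i(x,p)=\oint_{\gamma_i}t^{k-m}W(x+tp)\,\rmd t,\qquad
\tau_i(\xi,\eta)=\oint_{\gamma_i}t^{k-\mu}W_\mu(\xi+t\eta)\,\rmd t .
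\]
For small $\eps\ne0$, the $\sigma_i$ are holomorphic near $(x,p)=(\eps\xi,e+\eps\eta)$. They commute, being $2\pi\rmi$ times sums of residues at non-zero poles. At this point $x+tp=te+\eps\zeta$. Differentiating $W(ye+\xi)=\sum y^{m-j}W_j(\xi)$ gives, uniformly on the two circles,
\[
t^{k-m}\nabla W(te+\eps\zeta)=\sum_j\eps^{j-1}t^{k-j}\Bigl(\nabla W_j(\zeta)+\eps\,\frac{m-j}{t}\,W_j(\zeta)\,e\Bigr).
\]
The terms with $j<\mu$ are holomorphic inside the circles. Therefore
\[
\partial_x\sigma_i=\eps^{\mu-1}\left(\partial_\xi\tau_i+O(\eps)\right),\qquad
\partial_p\sigma_i=\eps^{\mu-1}\left(\partial_\eta\tau_i+O(\eps)\right).
\]
Thus $0=\{\sigma_1,\sigma_2\}=\eps^{2\mu-2}(\{\tau_1,\tau_2\}+O(\eps))$, and so $\{\tau_1,\tau_2\}=0$.
\end{proof}

\subsection{Poles on the cone $x\cdot x=0$}

We begin with two observations. First, we have $t^{k-m}W(x+tp)=t^kW(p+x/t)$. So the sum of the residues of this function at all its finite poles, including $t=0$, is
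\begin{equation}\label{eq:sum}
\frac1{(k+1)!}\,W^{(k+1)}(p)[x,\dots,x].
\end{equation}
Second, let $u,B,g$ be holomorphic, with $B\neq0$ at the generic point of $\{u=0\}$, and let $N\ge1$. If $\{u^{-N}B,g\}=0$, then
\begin{equation}\label{eq:pole}
u\{B,g\}=NB\{u,g\},\qquad\text{and hence}\qquad \{u,g\}=0\ \text{ on }\ u=0 .
\end{equation}

\begin{lemma}\label{lem:r3}
Let $r\ge3$ and $W=P(x)/(x\cdot x)^l$, where $l\ge1$ and $x\cdot x$ does not divide $P$. Then $W$ is not admissible.
\end{lemma}

\begin{proof}
Assume the contrary. Put $u=p\cdot p$, $v=x\cdot p$ and $s=x\cdot x$. We work near a point where $u=0$ and $vsP(p)\ne0$. One root $t_-$ of $s+2vt+ut^2$ is holomorphic there, and equals $-s/(2v)$ on $u=0$. The other root $t_+$ tends to infinity as $u\to0$. Let $\rho_\pm$ be the corresponding residues. Both $\rho_-$ and the residue at $t=0$ are holomorphic. So \eqref{eq:sum} gives
\[
\rho_+=u^{-l-k-1}B,\qquad B=c\,P(p)\,v^{k+1}+uB_1,\qquad c=2^{k+1}\binom{-l}{k+1}\ne0,
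\]
with $B_1$ holomorphic.

Fix $p$ with $u=0$ and $P(p)\ne0$. For $j\in\Z$ consider the rational function of $x$
\[
C_j=\res_{t=t_-}t^jW(x+tp)=\frac{1}{(2v)^l\,(l-1)!}\,\partial_t^{\,l-1}\bigl[t^jP(x+tp)\bigr]\Big|_{t=-s/(2v)} .
\]
The highest power of $t$ in the square brackets is $P(p)\,t^{j+m+2l}$. Since $r\ge3$, the form $s$ does not vanish identically on the hyperplane $v=0$. Consequently, if $j+m+2l\ge l-1$, then $C_j$ has a pole of exact order $j+m+2l+1$ along $v=0$.

Integration by parts gives
\[
\{u,\rho_-\}=-2\,p\cdot\partial_x\rho_-=2(k-m)\res_{t=t_-}t^{k-m-1}W(x+tp).
\]
By \eqref{eq:pole} this vanishes on $u=0$. As $C_{k-m-1}\ne0$, we must have $m=k$. Then $\{u,\rho_-\}$ vanishes identically, and \eqref{eq:pole} gives $\{B,\rho_-\}=0$. Hence
\[
\{P(p)v^{k+1},\rho_-\}=0\quad\text{on}\quad u=0.
\]
The function $\rho_-$ is homogeneous of degree $k+1$ in $x$ and of degree $-1$ in $p$. So $\{v,\rho_-\}=-(k+2)\rho_-$, and the last equation becomes
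\[
v\,\nabla P(p)\cdot\partial_xC_0+(k+1)(k+2)\,P(p)\,C_0=0 .
\]
Now $C_0$ has a pole of order $k+2l+1$ along $v=0$, and $\nabla P(p)\cdot\partial_xv=(k+2l)P(p)$. The leading polar term gives
\[
(k+2l)(k+2l+1)=(k+1)(k+2),
\]
which is false for $l\ge1$.
\end{proof}

In the plane we put $z=x_1+\rmi x_2$ and $w=x_1-\rmi x_2$. Up to constants, these are the only homogeneous isotropic polynomials.

\begin{lemma}\label{lem:r2}
Let $W=\sum_jc_jz^jw^{m-j}$ be a Laurent polynomial in which both $z$ and $w$ occur with negative exponents. Then $W$ is not admissible.
\end{lemma}

\begin{proof}
Along the line $x+tp$ write $z=z_0+tz_1$ and $w=w_0+tw_1$. Then $\{z_0,w_1\}=\{w_0,z_1\}=2$, and the other brackets vanish.

Let $\alpha$ be the least index $j<0$ with $c_j\ne0$, and let $\beta$ be the least index $j>m$ with $c_j\ne0$. Put $F=z^\alpha w^{m-\alpha}$, $G=z^\beta w^{m-\beta}$ and
\[
f=\res_{t=-z_0/z_1}t^{k-m}F(x+tp),\qquad g=\res_{t=-w_0/w_1}t^{k-m}G(x+tp).
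\]
The rotations $(z,w)\mapsto(\lambda z,w/\lambda)$ act canonically. In the bracket of the two residues of $W$, the component of lowest weight in $\lambda$ is $c_\alpha c_\beta\{f,g\}$. It is therefore enough to derive a contradiction from $\{f,g\}=0$.

By \eqref{eq:sum}, $f$ has a pole along $z_1=0$, with leading term $\binom{\alpha}{k+1}z_0^{k+1}z_1^{\alpha-k-1}w_1^{m-\alpha}$. The function $g$ is holomorphic at the generic point of $z_1=0$. So, by \eqref{eq:pole}, $\partial g/\partial w_0=0$ there. With $b=\beta-m\geq1$ we have
\[
g|_{z_1=0}=\binom{k-m}{b-1}\,z_0^\beta\,w_1^{-b}\Bigl(-\frac{w_0}{w_1}\Bigr)^{k-m-b+1}.
\]
Hence $\binom{k-m}{b}=0$, that is, $m\le k<\beta$. Exchanging the roles of $z$ and $w$ gives also $k<m-\alpha$.

It follows that each of $t^{k-m}F(x+tp)$ and $t^{k-m}G(x+tp)$ has only one finite pole. So $f$ and $g$ are given by \eqref{eq:sum}, with $W$ replaced by $F$ and by $G$. On $w_0=0$ their bracket equals
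\[
\frac{z_0^{2k+1}}{k!\,(k+1)!}\left(\nabla\partial_z^kF\cdot\nabla\partial_z^{k+1}G-\nabla\partial_z^{k+1}F\cdot\nabla\partial_z^kG\right)(p),
\]
where $\nabla A\cdot\nabla B=2(A_zB_w+A_wB_z)$. This is a non-zero monomial times
\[
\binom\alpha k\binom\beta k\Bigl[(k-\alpha)(\beta-m)(\beta-\alpha+1)+(m-\alpha)(\beta-k)(\beta-\alpha-1)\Bigr].
\]
The binomial coefficients are non-zero, and every factor in the square brackets is positive. Thus $\{f,g\}\neq0$.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:osc}}

Point 1 of Theorem~\ref{thm:main} is Proposition~\ref{pro:noniso}.

\paragraph{Real potentials.}
We show that every real admissible function is a polynomial. Otherwise, take a counterexample $W$ with $r$ minimal. There are no isotropic polynomials in one variable, so $r\geq2$. By Lemma~\ref{lem:desc}, the denominator of $W$ has no non-zero real root. By Lemma~\ref{lem:real}, all its irreducible factors divide $x\cdot x$. Being real, the denominator is a power of $x\cdot x$. This contradicts Lemma~\ref{lem:r3} if $r\ge3$, and Lemma~\ref{lem:r2} if $r=2$. Point 2 is proved.

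\paragraph{Complex potentials in the plane.}
Here we use the following result of \cite{CMP}, which is also reproduced as Theorem~1 in \cite{AAS}.

\begin{theorem}[Combot--Maciejewski--Przybylska]\label{thm:CMP}
Let $(k_1,k_2)\in\Z^2$. The Hamiltonian $2y_1y_2+x_1^{k_1}x_2^{k_2}$ is rationally integrable if and only if $(k_1,k_2)$ or $(k_2,k_1)$ is one of $(0,j)$, $(1,j)$, $(j,j)$, $(j,-2-j)$, $(2,5)$, with $j\in\Z$.
\end{theorem}

Let $n=2$, and suppose that $V$ is integrable and not a polynomial. By point 1 it is a Laurent polynomial in $z=q_1+\rmi q_2$ and $w=q_1-\rmi q_2$. By Lemma~\ref{lem:r2}, only one of these variables, say $z$, occurs with negative exponents. Thus
\[
V=\sum_{j=-l}^kc_jz^jw^{k-j},\qquad l\ge1,\quad c_{-l}\ne0.
\]
Apply the rotation $(z,w)\mapsto(\eps^2z,\eps^{-2}w)$ to positions and momenta, and then the substitution $p\mapsto\eps^{-2l-k}p$. The limit is
\[
H_0=\tfrac12p\cdot p+c_{-l}\,z^{-l}w^{k+l},
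\]
and it is rationally integrable. Rescale the momenta to remove $c_{-l}$, and take $z,w$ as position variables. Then $H_0$ has the form of Theorem~\ref{thm:CMP} with $(k_1,k_2)=(-l,k+l)$. Here $k_1<0$, $k_2\ge2$ and $k_1+k_2>0$, so this pair is not in the list. Point 3 is proved.

\paragraph{The case $k=2$.}
It remains to recall why $V=\frac12q\cdot Aq$ is integrable. If $A$ is real, the variables separate in an orthonormal eigenbasis. If $n=2$, a second integral is $p\cdot Ap+q\cdot A^2q$ when $A$ is not scalar, and the angular momentum when it is. This proves Theorem~\ref{thm:osc}.\qed

\section{Potentials of degree $k=2$ near a Darboux point, and proof of Theorem~\ref{thm:local}}\label{sec:local}

\subsection{The holonomy along $\Gamma$}

In case 1 the eigenvalue $1$ of the symmetric matrix $V''(d)$ is simple, so $d\cdot d\neq0$ in both cases. After a dilation and a rotation we have $q=(x,y)\in\C^{n-1}\times\C$ and $d=(0,1)$. Suppose that $V$ is not a quadratic form. By homogeneity,
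\[
V=\tfrac12y^2+\tfrac12x\cdot Ax+y^{2-m}W(x)+O(|x|^{m+1}),
\]
where $W\ne0$ is a form of degree $m\ge3$, and $A$ has the eigenvalues $\omega_1^2,\dots,\omega_{n-1}^2$. In this section $p$ denotes the momentum conjugate to $x$.

Put $y=\sqrt{2I}\sin t$ and $p_y=\sqrt{2I}\cos t$, and solve $H=1/2$ for $I$. The orbits on this level near $\Gamma$, parametrised by $t$, obey Hamilton's equations for
\[
\tfrac12\,(p\cdot p+x\cdot Ax)+\frac{W(x)}{\sin^{m-2}t}+O(|(x,p)|^{m+1}).
\]
We may number the integrals so that $H,F_1,\dots,F_{n-1}$ are independent. Only a compact part of $\Gamma$ will be used. So, after a dilation of the phase space close to the identity, we may assume that $F_1,\dots,F_{n-1}$ remain meromorphic and independent on $H=1/2$. On a transversal $t=t_0$ they give $n-1$ independent commuting germs, which are invariant under the holonomy.

Let $J(x,p)=(p,-Ax)$ and $R=\rme^{2\pi J}$. For $Y=(x,p)$ let $x(t)$ be the position part of $\rme^{tJ}Y$. Let $\gamma$ be a path in $\C\setminus\pi\Z$ from $t_0$ to $t_0+2\pi j$. We parametrise the transversal by $Y\mapsto\rme^{t_0J}Y$. Variation of constants shows that the holonomy along $\gamma$ is
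\[
Y\mapsto R^j\left(Y+X_{h_\gamma}(Y)+O(|Y|^m)\right),\qquad h_\gamma(Y)=\int_\gamma\frac{W(x(t))}{\sin^{m-2}t}\,\rmd t,
\]
where $X_h$ is the Hamiltonian field of $h$.

Substitute $Y\mapsto\eps Y$ and apply Lemma~\ref{lem:zig}. We get independent commuting rational functions $g^\circ_1,\dots,g^\circ_{n-1}$. The terms of order $\eps^0$ in the invariance relations give $g_i^\circ\circ R=g_i^\circ$. When $R^j$ is the identity, the terms of order $\eps^{m-2}$ give $\{g_i^\circ,h_\gamma\}=0$. Such an $h_\gamma$ is therefore algebraic over the field $\C(g^\circ)$, which $R$ fixes pointwise. We have proved the following.

\begin{lemma}\label{lem:hol}
The forms $h_\gamma$ for which $R^j$ is the identity commute with each other, and each of them is invariant under some positive power of $R$.
\end{lemma}

The lemma applies to the residue $h$ of $W(x(t))/\sin^{m-2}t$ at $t=0$. In this function, the part of degree $i$ in the initial position $x$ is $O(t^{2-i})$. Hence
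\begin{equation}\label{eq:h}
h(x,p)=\tfrac16\,W'''(p)[x,x,x]+O(|x|^4).
\end{equation}

\subsection{Irrational frequencies}

Assume that we are in case 1. Choose a $\Q$-linear map $\ell:\C\to\C$ with $\ell(1)=0$ and $\ell(\omega_j)\ne0$ for all $j<n$. Let $\widetilde J$ act as the scalar $\pm\rmi\ell(\omega_j)$ on the generalised eigenspace of $J$ for $\pm\rmi\omega_j$.

The form $h$ is fixed by some $R^N$, hence by the semisimple part of $R^N$. So in coordinates adapted to the generalised eigenspaces, every monomial of $h$ has a weight $\sum n_j\omega_j$ which is rational. Therefore the linear vector field $\widetilde J$ annihilates $h$.

The matrix $\widetilde J$ is an invertible odd polynomial in $J$. Thus $\widetilde J(x,p)=(Cp,-ACx)$ with $C$ invertible. By \eqref{eq:h}, the terms of degree two in $x$ in the identity $\widetilde Jh=0$ give
\[
W'''(p)[Cp,x,x]=0 .
\]
In other words, the derivation $(Cp)\cdot\partial_p$ annihilates all second derivatives of $W$. So does its semisimple part.

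Take linear coordinates in which the semisimple part of $C$ is diagonal, with entries $c_i\ne0$. Let $p_{i_1}\cdots p_{i_m}$ be a monomial of $W$. Then the sum of any $m-2$ of the numbers $c_{i_1},\dots,c_{i_m}$ is zero. Since $m\ge3$, these numbers are all equal, and hence all zero. This contradiction proves point 1.

\subsection{Resonant cases in the plane}

Let $n=2$ and $\omega=\omega_1$. By point 1 we may assume that $\omega$ is rational and non-negative. If $\omega=0$, then $R^N(x,p)=(x+2\pi Np,p)$, so $h$ does not depend on $x$. This contradicts \eqref{eq:h}.

Let $\omega>0$. Two commuting binary forms of the same degree are proportional. So all the forms of Lemma~\ref{lem:hol} are multiples of $h$. Write $x(t)=a\rme^{\rmi\omega t}+b\rme^{-\rmi\omega t}$. Up to a non-zero constant,
\[
h=\sum_{j=0}^m\binom mj\,\varrho\bigl(\omega(2j-m)\bigr)\,a^jb^{m-j},\qquad
\varrho(\nu)=\res_{t=0}\frac{\rme^{\rmi\nu t}}{\sin^{m-2}t}.
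\]
The function $\varrho$ is a polynomial of degree $m-3$. Its zeros are exactly the $m-3$ numbers $m-4,m-6,\dots,4-m$. Indeed, for these $\nu$ the function $\rme^{\rmi\nu t}/\sin^{m-2}t$ has period $\pi$ and tends to zero as $\operatorname{Im}t\to\pm\infty$, so its residue vanishes.

\paragraph{Case $\omega\notin\Z$.}
The residue at $t=\pi$ is obtained from $h$ by multiplying the $j$-th coefficient by $(-1)^m\rme^{\rmi\pi\omega(2j-m)}$. It is a multiple of $h$, and $\rme^{2\pi\rmi\omega}\ne1$. So two consecutive coefficients of $h$ cannot both be non-zero. They cannot both vanish either, because the zeros of $\varrho$ differ by even integers.

Hence the coefficients vanish for $j=0,2$ or for $j=1,3$. This gives $4\omega\in2\Z$ and $\omega(m-2)\le m-4$. Therefore $\omega=1/2$.

\paragraph{Case $\omega$ odd.}
Now $R$ is the identity. Let $\gamma$ be a horizontal segment of length $2\pi$ in the upper half-plane, and put $\zeta=\rme^{\rmi t}$. Then $h_\gamma$ is a non-zero multiple of the constant term of the Laurent series at $\zeta=0$ of
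\[
(a\zeta^\omega+b\zeta^{-\omega})^m\,\zeta^{m-2}(1-\zeta^2)^{2-m}.
\]
It does not contain $a^m$. It does contain $b^m$, since $\omega m-m+2$ is even and positive. But $h$ contains both monomials, since $\omega m>m-4$. So $h_\gamma$ is not a multiple of $h$, which is a contradiction.

Only $\omega=1/2$ and the positive even integers remain. Theorem~\ref{thm:local} is proved.\qed

\section{The two examples}\label{sec:ex}

For the potential \eqref{eq:ex1} put $z=q_1+\rmi q_2$, so that $\dot z=p_1+\rmi p_2$ and $\ddot z=0$. Let
\[
F=z\left(\tfrac12p_3^2+V\right)-\tfrac12\,\dot z\,q_3p_3 .
\]
Then
\[
\dot F=\dot z\left(V+z\,\partial_zV+\tfrac12q_3\,\partial_3V\right)=\dot z\,V\bigl(1-(k+2)+(k+1)\bigr)=0 .
\]
The functions $H,\dot z,F,p_4,\dots,p_n$ are independent and commute.

For the potential \eqref{eq:ex2}, separation in the coordinates $r\pm q_2$ gives the first integral
\[
p_1(q_1p_2-q_2p_1)+\frac{q_1^2}{2r}\left((r+q_2)^2-4(r-q_2)^2\right).
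\]
In polar coordinates $V=r^2U(\theta)$, where $2U=(1+\sin\theta)^3+4(1-\sin\theta)^3$. The critical points of $U$ are Darboux points, with normalised transverse eigenvalue $1+U''/(2U)$. This eigenvalue is $1/4$ at $\sin\theta=1$, and it is $4$ at $\sin\theta=1/3$. Near each of these Darboux lines the branch of $r$ is single-valued, so the potential and its integral are holomorphic there.

\appendix
\section{About rational first integrals of some Emden--Fowler equations}

\begin{lemma}\label{lem:EF}
Let $b>l\ge1$ be integers and $c\in\C^\star$. The equation $\ddot x=c\,t^bx^{-l-1}$ has no non-constant first integral in $\C(t,x,\dot x)$.
\end{lemma}

\begin{proof}
Suppose that such an integral exists. It must depend on $\dot x$. So a generic level of it defines a function $\dot x=\phi(t,x)$, algebraic over $\C(t,x)$, with
\begin{equation}\label{eq:bur}
\phi_t+\phi\phi_x=c\,t^bx^{-l-1}.
\end{equation}
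All its conjugates $\phi_1,\dots,\phi_N$ satisfy the same equation. Put $S=\sum\phi_i\in\C(t,x)$. We expand each conjugate $\phi$ in Puiseux series in $x$ over the algebraic closure $L$ of $\C(t)$. A prime denotes the derivative in $L$.

\paragraph{At $x_0\in L\setminus\{0\}$.}
Suppose that $\phi$ has order $\gamma<0$ at $x_0$. Then $\phi\phi_x$ has order $2\gamma-1$, while the other terms of \eqref{eq:bur} have order at least $\gamma-1$. This is impossible. So $S$ is a Laurent polynomial in $x$.

\paragraph{At $x=\infty$.}
Let $ax^\gamma$ be the leading term of $\phi$. If $\gamma>1$, nothing cancels $\phi\phi_x$. If $\gamma=1$, then $a'+a^2=0$, so $a=1/(t-t_0)$ with $t_0\in\C$. Hence the coefficient of $x$ in $S$ is
\begin{equation}\label{eq:inf}
\sum_{i=1}^{M}\frac1{t-t_i},\qquad\text{for some}\quad 0\le M\le N .
\end{equation}

\paragraph{At $x=0$.}
Let again $ax^\gamma$ be the leading term. The right hand side of \eqref{eq:bur} has order at most $-2$, so $\gamma<0$ and $\phi\phi_x$ dominates $\phi_t$. Hence $\gamma=-l/2$ and $a^2=-2c\,t^b/l$. In particular $2a'/a=b/t$. Equation \eqref{eq:bur} now reads
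\[
(\phi^2)_x=2c\,t^bx^{-l-1}-2a'x^{-l/2}+o(x^{-l/2}).
\]
For $l=2$ this is impossible, because the derivative of a Puiseux series has no term in $x^{-1}$. For $l\neq2$ we integrate and get, with some $E\in L$,
\[
\phi^2=a^2x^{-l}+E+\frac{4a'}{l-2}\,x^{1-l/2}+o(x^{1-l/2}).
\]
Taking the square root gives
\[
\phi=a\,x^{-l/2}+\frac{E}{2a}\,x^{l/2}+\frac{b}{(l-2)\,t}\,x+o(x).
\]
So the coefficient of $x$ in $S$ is $Nb/((l-2)t)$.

Comparing this with \eqref{eq:inf} as $t\to\infty$, we obtain $b/(l-2)=M/N\in[0,1]$. But $b/(l-2)$ is negative for $l=1$, and greater than one for $l\ge3$.
\end{proof}

\end{document}
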